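\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ttimes}{\mathbin{\tilde{\times}}}

\begin{document}

\title[Relations from two push-offs of a disk]{Relations in the wrapped Fukaya category from two push-offs of a disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Lazarev: every index $n-1$ handle in a $2n$-dimensional Weinstein presentation produces an acyclic twisted complex of co-cores, and $H^n(X;\mathbb{Z})$ surjects onto the Grothendieck group of the wrapped Fukaya category of a Weinstein domain $X^{2n}$. We push one Lagrangian disk off the critical point of the handle in two opposite directions. The acyclic complex is the cone of the isomorphism between the two push-offs.
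\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

\subsection{Handles and relations}\label{sec: intro_relations}

A Weinstein domain $X^{2n}$ is assembled from handles of index at most $n$. The $n$-handles give generators for $H^n(X;\mathbb{Z})$ and the $(n-1)$-handles give the relations. Both facts have counterparts for the wrapped Fukaya category $\W(X)$. Chantraine, Dimitroglou Rizell, Ghiggini and Golovko \cite{CDGG} and Ganatra, Pardon and Shende \cite{GPS} showed that the co-cores of the $n$-handles generate $\W(X)$, and Lazarev \cite{L} showed that each $(n-1)$-handle imposes a relation among them. In this paper we obtain the relation by applying the generation argument twice.

We use the conventions of \cite{L}. Lagrangians are exact and oriented, and are closed or have Legendrian boundary. We do not distinguish domains and Lagrangians from their completions. The category $\W(X)$ consists of twisted complexes of Lagrangians, with no idempotent completion. It has $\mathbb{Z}/2$-coefficients and is $\mathbb{Z}/2$-graded by orientations, so the orientation reversal $\overline{L}$ of $L$ is quasi-isomorphic to $L[1]$.

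Let $X_0^{2n}$ be any Liouville domain, and attach standard Weinstein handles \cite{W} in two stages:
\begin{equation}\label{eqn: presentation}
X' = X_0 \cup H^{n-1}_1 \cup \cdots \cup H^{n-1}_s, \qquad X = X' \cup H^n_1 \cup \cdots \cup H^n_t.
\end{equation}
Let $\Gamma_j^n \subset \partial X'$ be the belt sphere of $H^{n-1}_j$. Let $\Lambda_i^{n-1} \subset \partial X'$ and $C_i^n \subset X$ be the attaching sphere and the co-core of $H^n_i$. Orient all $\Gamma_j$ and $C_i$. The orientation of $C_i$ co-orients the core of $H_i^n$, and hence $\Lambda_i$. A transverse intersection point of $\Gamma_j$ with $\Lambda_i$ is \emph{positive} if the orientation of $\Gamma_j$ agrees with this co-orientation, and \emph{negative} otherwise.

\begin{theorem}[{Lazarev \cite[Theorem 1.1]{L}}]\label{thm: relation}
Let $X$ be as in \eqref{eqn: presentation}, and suppose that $\Lambda_i$ meets $\Gamma_j$ transversely in $p_{i,j}$ positive and $q_{i,j}$ negative points. For every $j$, there is an acyclic twisted complex $T_j$ in $\W(X)$ that consists of exactly $p_{i,j}$ copies of $C_i$ and $q_{i,j}$ copies of $\overline{C_i}$, for $i = 1, \dots, t$.
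\end{theorem}

The proof is in Section \ref{sec: relations}. It starts from the fact that a Lagrangian transverse to the skeleton is a twisted complex with one co-core for each intersection point. Inside the co-core of $H^{n-1}_j$, the skeleton is a union of Liouville trajectories leaving the critical point, one for each intersection of $\Gamma_j$ with the attaching spheres. A Lagrangian disk $K$ through the critical point cuts this co-core in half. Pushed to the right, $K$ meets the trajectories in the right half; pushed to the left, it meets the others. The two push-offs are isomorphic, and $T_j$ is the cone of the isomorphism.

The disk $K$ is taken from \cite{L}, where it is used differently. Lazarev first puts the attaching spheres into a normal form by three successive Legendrian isotopies, so that the handle becomes a product with a stopped $2$-disk. In this model he writes $K$ as an iterated boundary connected sum of linking disks and displaces it from the skeleton. He then carries the resulting complex to $\W(X)$ by functoriality, and follows orientations through both handles to compare it with the Morse differential; see Propositions 2.1, 2.5 and 2.10 and Corollary 2.6 of \cite{L}. The two push-offs replace all of these steps by the intersection of some explicit curves with a hyperplane. Lazarev's construction does give extra information, not part of Theorem \ref{thm: relation}, which we do not recover: it identifies the maps between consecutive terms with short Reeb chords.

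\begin{example}
Suppose that $\Gamma_j$ meets the attaching spheres in a single point, which lies on $\Lambda_i$. Then one push-off of $K$ is isomorphic to $C_i$ up to shift, while the other misses the skeleton. So $C_i \cong 0$, as expected for a cancelling pair of handles.
\end{example}

\subsection{The Grothendieck group}\label{sec: intro_K0}

Let $K_0(\W(X))$ be the Grothendieck group of the triangulated category $H^0\W(X)$. A Lagrangian $L$ has a class $[L]$ in this group, and a Poincar\'e dual class $PD(L) \in H^n(X;\mathbb{Z})$.

\begin{theorem}[{Lazarev \cite[Theorem 1.4]{L}}]\label{thm: K0}
Let $X^{2n}$ be a Weinstein domain. There is a surjective homomorphism $\mathcal{L}: H^n(X;\mathbb{Z}) \to K_0(\W(X))$ with $\mathcal{L}(PD(L)) = [L]$ for every Lagrangian $L$. In particular, Lagrangians with the same cohomology class have the same class in $K_0(\W(X))$.
\end{theorem}

We deduce this from Theorem \ref{thm: relation} in Section \ref{sec: K0}, along the lines of \cite[Proposition 2.11]{L}. For surfaces, the Grothendieck group was computed earlier by Haiden, Katzarkov and Kontsevich \cite{HKK}. Bosshard \cite{B2} later recovered $\mathcal{L}$ by identifying $H^n(X;\mathbb{Z})$ with the Lagrangian cobordism group; his proof relies on the normal form and the boundary connected sums of \cite{L}. Our argument is closer in spirit to the fact that the characteristic cycle of a constructible sheaf has no boundary \cite[Chapter IX]{KS}: a signed count of intersections with the skeleton cannot jump when a test Lagrangian crosses a codimension one stratum.

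\section{Twisted complexes of co-cores}\label{sec: proofs}

\subsection{Intersections with the skeleton}\label{sec: skeleton}

Let $X$ be as in \eqref{eqn: presentation}, with Liouville form $\lambda$ and Liouville vector field $Z$. Its skeleton $\cc$ is the compact set of points that do not escape to infinity under the flow of $Z$. We have
$$
\cc = \cc' \sqcup E_1 \sqcup \cdots \sqcup E_t,
$$
where $\cc'$ is the skeleton of $X'$ and $E_i$ is the stable manifold of the critical point of $H^n_i$. Each $E_i$ is an open Lagrangian disk, is open in $\cc$, and meets $\partial X'$ in $\Lambda_i$. The co-core $C_i$ meets $\cc$ only at the critical point, where it is transverse to $E_i$, and so it co-orients $E_i$.

We say that $L$ is \emph{transverse to the skeleton} if it misses $\cc'$ and is transverse to every $E_i$. Then $L \cap \cc$ is finite. For $w \in L \cap E_i$, we set $C(w) = C_i$ if the orientation of $L$ at $w$ agrees with the co-orientation of $E_i$, and $C(w) = \overline{C_i}$ otherwise.

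\begin{proposition}\label{prop: generation}
If $L$ is transverse to the skeleton, then $L$ is quasi-isomorphic to a twisted complex with one term $C(w)$ for each $w \in L \cap \cc$.
\end{proposition}

This is what the proofs of generation in \cite{CDGG, GPS} show; see also \cite{HHL}. Since we need the orientations, and $X_0$ need not be Weinstein, we include the argument. It is the one given by Ganatra, Pardon and Shende for \cite[Theorems 1.13 and 1.14]{GPS}, and it uses two of their general results.

\smallskip
\noindent\emph{K\"unneth embedding} \cite[Theorem 1.5]{GPS}. For any Liouville manifold $X$ with skeleton $\cc$, there is a fully faithful bilinear functor
$$
\W(X) \otimes \W(\mathbb{C}, \{\pm\infty\}) \to \W(X \times \mathbb{C}, \cc \times \{\pm\infty\})
$$
to the partially wrapped category of the product. It sends $(L,\gamma)$ to the cylindrization $L \ttimes \gamma$ of $L \times \gamma$. Hence $L \mapsto L \ttimes \gamma$ is fully faithful if the arc $\gamma$ separates the two stops $\pm\infty$. If it does not, then $\gamma$ and $L \ttimes \gamma$ are zero objects.

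\smallskip
\noindent\emph{Wrapping exact triangle} \cite[Theorem 1.10]{GPS}. Suppose that during an isotopy from $M$ to $M'$, the Legendrian boundary crosses the stop once, positively and transversely, at a point near which the stop is a Legendrian submanifold. Then there is an exact triangle
$$
M' \to M \to D \to M'[1],
$$
where $D$ is the linking disk at that point.

\smallskip
The triangle is obtained by writing $M'$ as a boundary connected sum of $M$ and $D$ in a Darboux chart at the crossing \cite[Propositions 1.11 and 1.12]{GPS}, and this is what orients $D$. In the chart minus the stop, the meridian $\partial D$ is therefore homologous, up to a universal sign, to the boundary of the track of $\partial M$. So the orientation of $D$ depends only on the co-orientation that the oriented track induces on the stop.

\begin{proof}[Proof of Proposition \ref{prop: generation}]
Write the Liouville form of $\mathbb{C}$ as $\rho\, d\theta$, where $\rho = |z|^2/2$. Fix an arc $\gamma \subset \mathbb{C}$ with compactly supported primitive and with ends at the angles $\pm\pi/4$. Then $S(L) := L \ttimes \gamma$ is a fully faithful functor. Rotating $\mathbb{C}$ counterclockwise by $\pi/2$ gives an isotopy from $S(L)$ to $L \ttimes i\gamma \cong 0$. We determine its crossings with the stop.

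For large $R$, a neighborhood of the stop in the contact boundary lies in $\{\rho = R\} = X \times S^1$. Here the contact form is $\lambda + R\,d\theta$ and the stop is $\cc \times \{0,\pi\}$. We recall the cylindrization in this region from \cite{GPS}; see also \cite[Section 2.2]{B1}. After an isotopy of $L$ that is constant near $\cc$, we have $\lambda|_L = df|_L$ for a compactly supported function $f$ on $X$. One subtracts $d(\psi(\rho) f)$ from the Liouville form, where the cutoff $\psi$ increases from $0$ to $1$ on an interval $[R,R']$. The new Liouville field is
$$
Z + \psi V + \rho\,\partial_\rho + \psi' f\, \partial_\theta, \qquad \text{where } \iota_V d\lambda = -df.
$$
It is tangent to $L \times \gamma$ for $\rho \ge R'$, and the boundary of $L \ttimes \gamma$ is found by flowing back from $\rho = R'$ to $\rho = R$. This takes time $\log(R'/R)$. So, if $R'$ is close to $R$, an end of $\gamma$ at the angle $\theta_0$ contributes a Legendrian that is arbitrarily $C^1$-close to
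$$
\{ (w,\ \theta_0 - f(w)/R) : w \in L \}.
$$

Take $R$ so large that $|f|/R < \pi/4$. The end that moves from $\pi/4$ to $3\pi/4$ never meets the stop. The end that moves from $-\pi/4$ to $\pi/4$ crosses it once for each $w \in L \cap \cc$. These crossings are positive because $\partial_\theta$ is the Reeb direction. The track is $C^1$-close to an open subset of $L \times S^1$, so they are also transverse, and the induced co-orientation of $E_i \times \{0\}$ is determined by the sign of $w$. After a small perturbation of the isotopy, they occur one at a time. The wrapping triangles now express $S(L)$ as a twisted complex with one oriented linking disk $D_w$ for each $w \in L \cap \cc$.

Apply the same argument to the Lagrangian $C(w)$. It meets $\cc$ once, in the same $E_i$ as $w$ and with the same sign. Thus $S(C(w))$ is a single linking disk, which is carried to $D_w$, with its orientation, by moving it along the connected Legendrian $E_i \times \{0\}$. So $S(L)$ is quasi-isomorphic to a twisted complex with terms $S(C(w))$. The claim follows because $S$ is fully faithful.
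\end{proof}

\subsection{Relations from index $n-1$ handles}\label{sec: relations}

The handle $H^{n-1}_j$ is a neighborhood of the origin in $\mathbb{R}^{n-1} \times \mathbb{R}^{n-1} \times \mathbb{R} \times \mathbb{R}$, with coordinates $(u,v,x,y)$ in which
$$
\omega = du \wedge dv + dx \wedge dy, \qquad Z = -u\,\partial_u + 2v\,\partial_v + \tfrac12 (x\,\partial_x + y\,\partial_y).
$$
Its co-core is $U = \{u = 0\}$, and $\partial U = \Gamma_j$. Let $\Lambda = \Lambda_1 \sqcup \cdots \sqcup \Lambda_t$. Since $\cc \cap \partial X' = \Lambda$, the set $U \cap \cc$ consists of the origin and the trajectories
\begin{equation}\label{eqn: trajectories}
\ell_a(\tau) = (0,\ e^{2\tau} v_a,\ e^{\tau/2} x_a,\ e^{\tau/2} y_a), \qquad \tau \le 0,
\end{equation}
through the points $a = (0, v_a, x_a, y_a)$ of $\Gamma_j \cap \Lambda$. For $a \in \Gamma_j \cap \Lambda_i$, we set $C(a) = C_i$ if $a$ is positive and $C(a) = \overline{C_i}$ if $a$ is negative.

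\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[gray] (0,0) circle (2);
\foreach \t in {-40, 5, 50, 150, 215} {\draw[thick] (0,0) -- (\t:2);}
\draw[dashed] (0,-2) -- (0,2) node[above] {$K$};
\draw[red, thick] (0.7,-1.87) -- (0.7,1.87) node[above right] {$K_{\epsilon}$};
\draw[blue, thick] (-0.7,-1.87) -- (-0.7,1.87) node[above left] {$K_{-\epsilon}$};
\foreach \h in {-0.587, 0.061, 0.834} {\fill[red] (0.7,\h) circle (2.2pt);}
\foreach \h in {0.404, -0.490} {\fill[blue] (-0.7,\h) circle (2.2pt);}
\fill (0,0) circle (1.8pt);
\end{tikzpicture}
\caption{The co-core $U$, projected to the $(x,y)$-plane. Each trajectory $\ell_a$ meets exactly one of the two push-offs of $K$.}
\label{fig: pushoffs}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm: relation}]
We must find an acyclic twisted complex with one term $C(a)$ for each $a \in \Gamma_j \cap \Lambda$.

We may assume that $x_a \ne 0$ for all $a$. Indeed, $\Lambda$ and $\Gamma_j \cap \{x = 0\}$ both have dimension $n-1$ in the $(2n-1)$-manifold $\partial X'$, so a generic $C^\infty$-small Legendrian isotopy of $\Lambda$ makes them disjoint. Such an isotopy preserves the numbers $p_{i,j}, q_{i,j}$, and it preserves $\W(X)$ together with its co-cores.

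The Lagrangian disk $\{u = 0,\ x = 0\}$ is tangent to $Z$ and its boundary misses $\Lambda$. So the Liouville flow extends it to an exact conical Lagrangian $K \subset X$ with $K \cap \cc = \{0\}$. Orient $U$ so that $\Gamma_j$ is its oriented boundary, and orient $K$ so that $\partial_x$ followed by $TK$ gives the orientation of $U$. Choose a compactly supported Hamiltonian whose vector field is $\partial_x$ near the closure of a small open ball $B$ around $0$. Let $K_\epsilon$ be the image of $K$ under its time $\epsilon$ flow.

We compute $K_\epsilon \cap \cc$ for small $\epsilon \neq 0$ of either sign; see Figure \ref{fig: pushoffs}. The closed set $K \setminus B$ is disjoint from the compact set $\cc$, and it remains so for a short time. The rest of $K_\epsilon$ is the translate $(K \cap B) + \epsilon\,\partial_x$, which lies in $U \cap \{x = \epsilon\}$. By \eqref{eqn: trajectories}, the trajectory $\ell_a$ misses $\{x = \epsilon\}$ if $\epsilon x_a < 0$, and meets it at a single point $w_a$ if $\epsilon x_a > 0$. This point tends to $0$ with $\epsilon$, so it lies in the translate. Therefore
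$$
K_\epsilon \cap \cc = \{ w_a : \epsilon x_a > 0 \}.
$$

Next we check transversality and signs. Let $a \in \Lambda_i$, so that $\ell_a \subset U \cap E_i$. At $w_a$, factor the projection to the normal space of $E_i$ as
$$
TK_\epsilon \longrightarrow TU / \langle Z \rangle \longrightarrow TX / TE_i,
$$
where the middle space is oriented by putting $Z$ first. Since $Z \equiv \frac{\epsilon}{2}\,\partial_x$ modulo $TK_\epsilon$, the first map is an isomorphism with the sign of $\epsilon$. The Liouville flow along $\ell_a$ identifies the second map with $T_a\Gamma_j \to T_a \partial X' / T_a \Lambda_i$, which is an isomorphism with the sign of $a$. Hence $K_\epsilon$ is transverse to the skeleton, and the sign of $w_a$ is the product of the signs of $\epsilon$ and $a$.

Now fix a small $\epsilon > 0$. Proposition \ref{prop: generation} gives twisted complexes
\begin{align*}
T_+ &\cong K_\epsilon && \text{with terms } C(a), \ x_a > 0,\\
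T_- &\cong \overline{K_{-\epsilon}} && \text{with terms } C(a), \ x_a < 0.
\end{align*}
Since $K_{-\epsilon}$ and $K_\epsilon$ are Hamiltonian isotopic, there is a quasi-isomorphism $T_-[-1] \to T_+$. Its cone $T_j$ is acyclic, and its terms are those of $T_-$ together with those of $T_+$.
\end{proof}

\subsection{From cohomology to the Grothendieck group}\label{sec: K0}

Recall that the class of a twisted complex in $K_0$ is the sum of the classes of its terms.

\begin{proof}[Proof of Theorem \ref{thm: K0}]
The statement is invariant under Weinstein homotopy. So by \cite[Chapter 12]{CE}, we may assume that $X$ has the form \eqref{eqn: presentation}, that the handles of $X_0$ have index less than $n-1$, and that each $\Lambda_i$ is transverse to each $\Gamma_j$. The handle cochain complex then presents $H^n(X;\mathbb{Z})$ by the generators $PD(C_i)$ and the relations
$$
\sum_i (p_{i,j} - q_{i,j})\, PD(C_i) = 0, \qquad j = 1, \dots, s.
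$$
By Theorem \ref{thm: relation}, we have $\sum_i (p_{i,j} - q_{i,j}) [C_i] = [T_j] = 0$ in $K_0(\W(X))$. So $\mathcal{L}(PD(C_i)) := [C_i]$ defines a homomorphism.

Let $L$ be any Lagrangian. The set $\cc'$ is a finite union of stable manifolds of dimension less than $n$. Hence a generic compactly supported Hamiltonian isotopy makes $L$ transverse to the skeleton, and it changes neither $PD(L)$ nor $[L]$. The class $PD(L)$ is then represented by the cochain that counts the signed intersections of $L$ with the $n$-cells $E_i$. This fact and Proposition \ref{prop: generation} give
$$
PD(L) = \sum_{w \in L \cap \cc} PD(C(w)), \qquad [L] = \sum_{w \in L \cap \cc} [C(w)].
$$
Therefore $\mathcal{L}(PD(L)) = [L]$. This formula shows that $\mathcal{L}$ does not depend on the presentation. It also shows that $\mathcal{L}$ is surjective, since the classes of Lagrangians generate $K_0(\W(X))$.
\end{proof}

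\end{document}
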